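\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\grad}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[The two-temperature model without separation]{The two-temperature model without separation of the inclusions: a necessary and sufficient condition, and the set of all limits}
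\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the heat equation in a material containing about $1/\eps$ spherical inclusions of radius $\eps$ and large heat capacity. Desvillettes, Golse and Ricci derived a two-temperature model for perfectly conducting inclusions at mutual distances larger than $2\eps^{1/3}$. We allow arbitrary disjoint inclusions, of finite or infinite conductivity. We prove that the two-temperature model is the limit if and only if the conductivity of the inclusions tends to infinity and an explicit screening index of the centers vanishes. In all cases, subsequences converge to a model with a continuum of temperatures, governed by spectral measures of capacitance operators. For perfect conductors we determine which of these models occur. Under any separation condition of order $o(\eps^{1/3})$, every distribution of exchange rates between zero and the classical rate does.
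\end{abstract}

\keywords{Heat equation; Homogenization; Thermal nonequilibrium models; Capacitance matrix; Memory effects}
\subjclass{35K05, 35B27, 31B15}

\maketitle

\section{Description of the problem}

\subsection{The two-temperature model and its range of validity}

The aim of this paper is to decide exactly when a material with many small inclusions of large heat capacity obeys the two-temperature model
\begin{equation}\label{2T}
\left\{
\begin{aligned}
&\partial_tT-\si\Delta_xT+4\pi\si\rho\,(T-\theta)=0\,,\\
&\partial_t\theta+4\pi\si'(\theta-T)=0\,,
\end{aligned}
\right.
\end{equation}
and to find what replaces this model when it fails. Here $T$ is the temperature of the background, $\theta$ that of the inclusions, $\rho$ is the distribution of the inclusions and $\si,\si'>0$ are constants.

Desvillettes, Golse and Ricci \cite[Theorem 2.6]{DGR} derived (\ref{2T}) for $1/\eps$ balls of radius $\eps$ and infinite conductivity. They assume that $\rho$ is a continuous density, bounded above and below, and that the centers have bounded second moments and satisfy $|x_i-x_j|>2\eps^{1/3}$. The last condition rules out independent random centers, as well as any aggregation. We remove these assumptions and prove three results.

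\begin{enumerate}
\item The limit is (\ref{2T}) \emph{if and only if} the conductivity of the inclusions tends to infinity, at any rate, and the potential created at a typical center by its close neighbors tends to zero (Theorem \ref{T-Crit}).
\item In general, subsequences converge to a system with a continuum of temperatures, whose coefficients are computed from the local arrangement of the balls (Theorem \ref{T-Hom}). The gaps between the balls may be arbitrarily small.
\item For perfect conductors, we characterize the systems so obtained in terms of the minimal distance imposed on the centers (Theorem \ref{T-All}).
\end{enumerate}

For periodic inclusions of finite conductivity, coupled systems and memory effects were obtained by Bellieud \cite{Bel} and by Bentalha, Gruais and Poli\v{s}evski \cite{BGP}; see \cite{DGSZ} for dynamic boundary conditions. Weak separation conditions have mostly been studied for the Dirichlet problem of \cite{MK,CM}, in which the values on the balls are prescribed. Papanicolaou and Varadhan \cite{PV} use the convergence of the Coulomb energy of the centers, and our criterion is a truncated form of their condition. Further results for irregular or random holes are in \cite{BJ,GHV,GV}. For the Stokes system, Hillairet \cite{Hil} gives sufficient conditions and shows by examples that clusters can destroy the expected limit. Theorem \ref{T-Hom} is a counterpart, for inclusions whose temperatures are unknowns, of the compactness and derivation theorems for Dirichlet problems \cite{DMM,BDMM}. That homogenization can produce memory kernels represented by positive measures is well known \cite{Tar,MK}, and systems like (\ref{MT}) below are used as multirate models in hydrology \cite{HG}.

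The proof rests on the observation that a screened capacitance operator of the whole cloud asymptotically commutes with multiplication by continuous functions of the centers. This yields a joint spectral measure and a family of oscillating test functions. As in \cite{DMG}, these test functions solve a global problem and are not explicit. We also borrow a construction of Lipschitz functions from Alberti, Cs\"ornyei and Preiss \cite{ACP}, and the use of weak resolvent convergence in variable Hilbert spaces from Zhikov \cite{Zhi}.

\subsection{The microscopic model}

Let $\Om\subset\bR^3$ be an open set with locally Lipschitz boundary. It may be unbounded or equal to $\bR^3$. The parameter $\eps$ runs through a sequence tending to $0$. For each $\eps$ we are given $N=N_\eps$ pairwise disjoint balls $B_i=\overline{B(x_i,\eps)}\subset\Om$, and we set $B_\eps=\bigcup_iB_i$ and $A_\eps=\Om\setminus B_\eps$. We assume that there is a probability measure $\rho$, with $\rho(\Om)=1$, such that
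\begin{gather}
\rho_\eps:=\eps\sum_{i=1}^N\de_{x_i}\to\rho\quad\hbox{narrowly, i.e. against }C_b(\bR^3)\,,\tag{H1}\\
\rho\hbox{ vanishes on sets of zero Newtonian capacity.}\tag{H2}
\end{gather}
In particular $N\eps\to1$. Condition (H2) holds for every density in $L^1(\Om)$ and for surface measures. It ensures that functions in $H^1(\Om)$, which we always take quasi-continuous, are defined $\rho$-a.e., so that (\ref{2T}) makes sense.

Let $\ka=\ka_\eps\in[1,\infty]$ be the ratio of the conductivity of the inclusions to that of the background. The temperature solves
\begin{equation}\label{Micro}
\mathsf C_\eps\partial_tT_\eps=\si\Div_x(k_\eps\grad_xT_\eps)\ \hbox{ in }\Om\,,\qquad
\partial_nT_\eps=0\ \hbox{ on }\partial\Om\,,\qquad T_\eps(0)=T^{in}_\eps\,,
\end{equation}
where $\mathsf C_\eps=k_\eps=1$ outside $B_\eps$, while $\mathsf C_\eps=3\beta/(4\pi\eps^2)$ and $k_\eps=\ka$ on $B_\eps$, with $\beta:=\si/\si'$.

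The precise formulation is as follows. Let $X_\eps$ be $L^2(B_\eps)$ if $\ka<\infty$, and the subspace of functions constant on each $B_i$ if $\ka=\infty$. Set
$$
\la a,b\ra:=\frac3{4\pi\eps^2}\int_{B_\eps}ab\,dx\,,\qquad\|a\|^2:=\la a,a\ra\,,\qquad
D(u,v):=\int k_\eps\grad u\cdot\grad v\,dx\,,
$$
with the convention $\infty\cdot0=0$. The mean of $a$ on $B_i$ is denoted by $a_i$, so that $\eps\sum a_i^2\le\|a\|^2$. Let $\cH_\eps=L^2(A_\eps)\oplus X_\eps$, with inner product $\int_{A_\eps}uv\,dx+\beta\la u,v\ra$. The form $\si D$ on $\{u\in H^1(\Om):D(u,u)<\infty\}$ is closed and densely defined in $\cH_\eps$. If $\cA_\eps$ is the associated self-adjoint operator, the solution of (\ref{Micro}) is $T_\eps(t)=e^{-t\cA_\eps}T^{in}_\eps$. For $\ka=\infty$, this is the weak solution of the scaled infinite conductivity problem of \cite{DGR}. The temperatures of the inclusions are recorded by the measure
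$$
\vartheta_\eps(t):=\eps\sum_{i=1}^N(T_\eps(t))_i\,\de_{x_i}\,.
$$

\subsection{The model with a continuum of temperatures}

Let $\cP_1$ be the set of probability measures on $[0,\infty)$ with first moment at most $1$. It is compact for the narrow topology, which we metrize by a distance denoted $\dist$. A \emph{rate distribution} is a measurable map $\nu:x\mapsto\nu_x\in\cP_1$, defined $\rho$-a.e. We write
$$
\mu(dx\,d\lam):=\rho(dx)\,\nu_x(d\lam)\,.
$$
To $\nu$ we associate the following system for $T(t,x)$ and $\theta(t,x,\lam)$:
\begin{equation}\label{MT}
\left\{
\begin{aligned}
&\partial_tT-\si\Delta_xT+4\pi\si\rho\int_0^\infty\lam\,(T-\theta)\,\nu_x(d\lam)=0\,,\\
&\partial_t\theta+4\pi\si'\lam\,(\theta-T)=0\,,
\end{aligned}
\right.
\end{equation}
with $\partial_nT=0$ on $\partial\Om$. The system (\ref{2T}) is the case $\nu_x=\de_1$. Eliminating $\theta$ gives a heat equation with a completely monotone memory kernel.

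\section{Main results}

\subsection{The homogenized systems}

Let $\cH=L^2(\Om)\times L^2(\mu)$, with squared norm $\int u^2dx+\beta\int\theta^2d\mu$. Let $\cV$ be the set of $(u,\theta)\in H^1(\Om)\times L^2(\mu)$ for which the quadratic form
$$
\cE(u,\theta):=\si\int_\Om|\grad u|^2dx+4\pi\si\int\lam\,(u-\theta)^2d\mu
$$
is finite.

\begin{Prop}\label{P-Form}
For every rate distribution, the form $\cE$ on $\cV$ is closed and densely defined in $\cH$.
\end{Prop}

Let $\cA$ be the associated self-adjoint operator. The solution of (\ref{MT}) with data $(T^{in},\theta^{in})\in\cH$ is $(T,\theta)(t)=e^{-t\cA}(T^{in},\theta^{in})$. If $\nu_x=\de_1$ and $\rho$ is as in \cite{DGR}, then $(T,\rho\theta)$ is the weak solution considered there.

We say that $T_\eps$ \emph{homogenizes to} $(T,\theta)$ if
\begin{itemize}
\item $T_\eps(t)\wto T(t)$ in $L^2(\Om)$ for every $t\ge0$, and in $H^1(\Om)$ for every $t>0$;
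\item $T_\eps\wto T$ in $L^2(0,\tau;H^1(\Om))$ for every $\tau>0$;
\item $\vartheta_\eps(t)\to\big(\int\theta(t,x,\lam)\nu_x(d\lam)\big)\rho(dx)$ narrowly for every $t\ge0$.
\end{itemize}
For data bounded in $\cH_\eps$, this implies the convergences stated in \cite{DGR}.

\subsection{The two-temperature limit}

Define the \emph{screening index} $S\in[0,1]$ by
\begin{equation}\label{DefS}
S_\eps(\de):=\eps\sum_{i=1}^N\min\Bigg(1,\sum_{j:\ 0<|x_i-x_j|<\de}\frac{\eps}{|x_i-x_j|}\Bigg)\,,\qquad
S:=\lim_{\de\to0}\limsup_{\eps\to0}S_\eps(\de)\,.
\end{equation}

\begin{Thm}\label{T-Crit}
Assume {\rm(H1)} and {\rm(H2)}. The following statements are equivalent.

\noindent a) $\ka_\eps\to\infty$ and $S=0$.

\noindent b) Let $T^{in}_\eps$ be any family bounded in $\cH_\eps$ such that $T^{in}_\eps\wto T^{in}$ in $L^2(\Om)$ and $\vartheta_\eps(0)\to\vartheta^{in}$ weakly-* as measures on $\Om$. Then $\vartheta^{in}=\theta^{in}\rho$ with $\theta^{in}\in L^2(\rho)$, and $T_\eps$ homogenizes to the solution of (\ref{2T}) with data $(T^{in},\theta^{in})$.

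\noindent c) For the particular data $T^{in}_\eps=\indc_{B_\eps}$, the functions $T_\eps$ converge in the sense of distributions on $(0,\infty)\times\Om$ to the first component of the solution of (\ref{2T}) with data $(0,1)$.
\end{Thm}

The case $\ka_\eps\equiv\infty$ is included in a). By the first item of the next proposition, Theorem \ref{T-Crit} contains the homogenization theorem of \cite{DGR}.

\begin{Prop}\label{P-Ex}
a) If {\rm(H1)} holds and $|x_i-x_j|\ge c\eps^{1/3}$ for $i\ne j$, with $c>0$, then $S=0$.

\noindent b) If {\rm(H1)} holds and $\eps^2\sum_{i\ne j}|x_i-x_j|^{-1}\to\iint|x-y|^{-1}\rho(dx)\rho(dy)<\infty$, then $S=0$.

\noindent c) Let $y_1,y_2,\ldots$ be independent, with a common law $\rho$ on $\Om$ satisfying {\rm(H2)}. Almost surely, the points $(y_i)_{i\le1/\eps}$ satisfy {\rm(H1)} and $S=0$, and for each $L\geq1$ only $o(1/\eps)$ of them are within distance $L\eps$ of another one or of $\bR^3\setminus\Om$.

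\noindent d) Conditions {\rm(H1)} and $S=0$ imply {\rm(H2)}.
\end{Prop}

Thus (\ref{2T}) holds almost surely for independent centers when $\ka_\eps\to\infty$, once the $o(N)$ balls which overlap or leave $\Om$ have been discarded.

\subsection{The homogenization limit for arbitrary configurations}

A \emph{cluster} is a finite nonempty set $Z\subset\bR^3$ with mutual distances larger than $2$. Let $B_Z$ be the union of the closed unit balls centered on $Z$. For a function $a$ on $B_Z$, let $Va$ be its extension which is harmonic outside $B_Z$ and vanishes at infinity. Let $K_Z$ be the self-adjoint operator in $L^2(B_Z,\frac3{4\pi}dz)$ associated with the form
$$
\frac1{4\pi}\int_{\bR^3\setminus B_Z}|\grad Va|^2dz+\frac\ka{4\pi}\int_{B_Z}|\grad a|^2dz\,.
$$
If $\ka=\infty$ we restrict to functions constant on each ball, and $4\pi K_Z$ is the usual capacitance matrix. Let $\nu_Z$ be the spectral measure of $K_Z$ for the constant unit vector $1/\sqrt{\#Z}$. Its first moment is $\operatorname{cap}(B_Z)/(4\pi\#Z)$, so that $\nu_Z\in\cP_1$ by subadditivity of the capacity. For a single ball and $\ka=\infty$, one has $\nu_Z=\de_1$.

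We say that the sequence of configurations has \emph{spectrum} $\nu$ if, for $\rho$-a.e. $x$,
\begin{equation}\label{DefSpec}
\lim_{r\to0}\,\limsup_{\eps\to0}\,\dist(\nu_{Z_\eps(x,r)},\nu_x)=0\,,\qquad Z_\eps(x,r):=\{x_i/\eps:|x_i-x|<r\}\,.
\end{equation}
Here $\ka=\ka_\eps$, and $r$ avoids the countably many values for which $\rho(\partial B(x,r))>0$. The spectrum is unique and is inherited by subsequences. It does not depend on $\si$, $\si'$ or the initial data.

\begin{Thm}\label{T-Hom}
Under {\rm(H1)} and {\rm(H2)}, every sequence of configurations has a subsequence which has a spectrum. For a sequence with spectrum $\nu$, the following holds.

\noindent a) If $T^{in}_\eps$ is bounded in $\cH_\eps$, a subsequence of $T_\eps$ homogenizes to the solution of (\ref{MT}) with some data $(T^{in},\theta^{in})\in\cH$. If $T^{in}_\eps\wto T^{in}$ in $L^2(\Om)$ and $T^{in}_\eps=g(x_i)$ on $B_i$, with $g\in C_b(\bR^3)$, then no extraction is needed and $\theta^{in}(x,\lam)=g(x)$.

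\noindent b) The first component of the solution of (\ref{MT}) with data $(0,1)$ determines $\nu$ among all rate distributions.

\noindent c) If $\ka_\eps\to\infty$, then
$$
\tfrac25S\le1-\int\lam\,d\mu\le2S\qquad\hbox{and}\qquad\int(\lam-1)^2d\mu\le2S\,.
$$
\end{Thm}

By c), the screening index measures the loss in the mean exchange rate, up to universal factors.

\subsection{The set of all limits}

Let now $\ka=\infty$. Fix a probability measure $\rho$ on $\Om$ satisfying (H2), and numbers $d_\eps\ge2\eps$. Let $\Sigma$ be the set of spectra of the sequences of configurations which satisfy (H1) and $|x_i-x_j|>d_\eps$ for $i\ne j$. For $L\ge2$, let $\cN_L$ be the closure in $\cP_1$ of the set of all $\nu_Z$, where $Z$ is a cluster with mutual distances larger than $L$.

\begin{Thm}\label{T-All}
a) If $\liminf d_\eps/\eps^{1/3}>0$, the only possible element of $\Sigma$ is $\nu_x\equiv\de_1$.

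\noindent b) If $d_\eps/\eps^{1/3}\to0$ and $d_\eps/\eps\to\infty$, then
$$
\Sigma=\{\nu:\ \nu_x([0,1])=1\hbox{ for }\rho\hbox{-a.e. }x\}\,.
$$

\noindent c) If $d_\eps=L\eps$ with $L\ge2$, then
$$
\Sigma=\{\nu:\ \nu_x\in\cN_L\hbox{ for }\rho\hbox{-a.e. }x\}\,,
$$
and this set is strictly larger than the one in b).
\end{Thm}

The case $L=2$ is that of arbitrary disjoint balls. By a) and b), the order $\eps^{1/3}$ used in \cite{DGR} is the exact threshold among conditions on the minimal distance alone. In c) the set $\cN_L$ is described only as a closure; we have no description of it by explicit inequalities.

Below, $C$ and $c$ denote positive constants independent of $\eps$. For $0<\de\le\infty$ we write
$$
U_\de(x):=\int_{|x-y|<\de}\frac{\rho(dy)}{|x-y|}\,.
$$
The truncation at height $M$ is $\tau_M(s):=\max(-M,\min(s,M))$. The facts on capacity that we use are collected in the Appendix.

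\section{Proofs of Propositions \ref{P-Form} and \ref{P-Ex}}

\begin{proof}[Proof of Proposition \ref{P-Form}]
Since $\int\lam\,d\mu\le1$, the space $\cV$ contains $C^\infty_c(\Om)\times L^\infty(\mu)$, which is dense in $\cH$. A Cauchy sequence $(u_n,\theta_n)$ for the form norm converges in $H^1(\Om)\times L^2(\mu)$ to some $(u,\theta)$. By (H2), a subsequence converges $\mu$-a.e. Hence the limit of $\sqrt\lam(u_n-\theta_n)$ in $L^2(\mu)$ is $\sqrt\lam(u-\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-Ex}]
a) Comparing volumes, there are at most $Cr^3/\eps$ centers with $0<|x_j-x_i|\le r$. Summing over dyadic shells gives $S_\eps(\de)\le C\de^2$.

b) Let $g(r)=\min(\frac1r,\frac1{2\de})$. For $r<\de$ one has $\frac1r\le2(\frac1r-g(r))$. Since $g$ is bounded and continuous,
$$
\limsup_{\eps\to0}S_\eps(\de)\le2\iint\Big(\frac1{|x-y|}-g(|x-y|)\Big)\rho(dx)\rho(dy)\,,
$$
which tends to $0$ with $\de$.

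c) The law of large numbers gives (H1). Let $F_M=\{U_\infty\le M\}$. The kernel $\indc_{F_M}(x)\indc_{|x-y|<\de}/|x-y|$ is $\rho\otimes\rho$-integrable. By the strong law for $U$-statistics \cite{Hoe}, its average over pairs of distinct sample points converges a.s. to its integral. Bounding the minimum in (\ref{DefS}) by $1$ when $y_i\notin F_M$, we get a.s., for all integers $M$ and all rational $\de$,
$$
\limsup_{\eps\to0}S_\eps(\de)\le1-\rho(F_M)+\int_{F_M}U_\de\,d\rho\,.
$$
Let $\de\to0$ and then $M\to\infty$. By Lemma \ref{L-App} c), $S=0$. A point with a neighbor within distance $L\eps<\de$ contributes at least $\eps/L$ to $S_\eps(\de)$, so there are $o(1/\eps)$ such points. The statement on $\bR^3\setminus\Om$ follows from (H1) and $\rho(\Om)=1$.

d) Let $g\in C_c(B(0,\de))$ with $0\le g(x)\le1/|x|$. Then $\int\min(1,g*\rho_\eps)d\rho_\eps\le S_\eps(\de)+O(\eps)$. Letting $\eps\to0$ and then increasing $g$ gives $\int\min(1,U_\de)d\rho\le\liminf S_\eps(\de)$. Hence $\rho(\{U_\infty=\infty\})\le S=0$. Each restriction of $\rho$ to a set $F_M$ has finite energy, and therefore vanishes on sets of zero capacity.
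\end{proof}

\section{Proof of the homogenization limit}\label{S-Hom}

This section contains the proof of Theorem \ref{T-Hom}. The three lemmas stated along the way are proved in Section \ref{S-Lem}.

\medskip
\noindent\textit{Step 1: the screened capacitance operator.}

Let $\omega_\eps$ be the supremum of $\int\phi\,d(\rho_\eps-\rho)$ over all $1$-Lipschitz functions with $|\phi|\le1$. By (H1), $\omega_\eps\to0$. We call a sequence of lengths $\ell=\ell_\eps$ \emph{admissible} if
$$
\ell\to0\qquad\hbox{and}\qquad(\eps+\omega_\eps)/\ell\to0\,.
$$
Fix such a sequence. On $\cW:=\{w\in H^1(\bR^3):D(w,w)<\infty\}$ define
$$
E(u,v):=D(u,v)+\ell^{-2}\int_{\bR^3}uv\,dx\,.
$$
For $a\in X_\eps$ of class $H^1$ in each ball, let $Wa\in\cW$ be the extension of $a$ minimizing $E$. Let $K\geq0$ be the self-adjoint operator in $X_\eps$ associated with the closed form $\frac1{4\pi}E(Wa,Wb)$, and let $R=(1+K)^{-1}$. For $a\in X_\eps$, the function $WRa$ minimizes $E(w,w)+4\pi\|w-a\|^2$ on $\cW$, so that
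\begin{equation}\label{EL}
E(WRa,v)=4\pi\la a-Ra,v\ra\qquad\hbox{for all }v\in\cW\,.
\end{equation}
In particular $E(WRa,WRa)\le4\pi\|a\|^2$. The potential of a single ball is
$$
\chi_i(x):=\min\Big(1,\frac\eps{|x-x_i|}e^{-(|x-x_i|-\eps)/\ell}\Big)\,.
$$
By truncation and the maximum principle,
\begin{equation}\label{MaxP}
0\le a\le1\quad\Longrightarrow\quad0\le Ra\le1\quad\hbox{and}\quad0\le WRa\le\min\Big(1,\sum_i\chi_i\Big)\,.
\end{equation}
For $p>0$ we set
\begin{gather*}
Q_\eps:=\tfrac1{4\pi}E(W1,W1)\,,\qquad\Gamma_\eps(p):=\la pK(p+K)^{-1}1,1\ra\le Q_\eps\,,\\
g_{ij}:=\frac{\eps\,e^{-|x_i-x_j|/\ell}}{|x_i-x_j|}\,,\qquad\tilde S_\eps:=\eps\sum_i\min\Big(1,\sum_{j\ne i}g_{ij}\Big)\,.
\end{gather*}

\begin{Lem}\label{L-Charge}
For each fixed $p>0$, as $\eps\to0$,
\begin{gather}
\tfrac25\tilde S_\eps+o(1)\le1-Q_\eps\le2\tilde S_\eps+o(1)\,,\label{QS}\\
\Gamma_\eps(p)\ge(1-1/p)Q_\eps-C/\ka+o(1)\,,\label{GLow}\\
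\Gamma_\eps(1)\le\tfrac12-c/\ka+o(1)\,.\label{GUp}
\end{gather}
\end{Lem}

\noindent\textit{Step 2: the joint spectral measure.}

We need approximations of smooth functions which are constant on each ball. Since the balls may almost touch, they cannot be built ball by ball.

\begin{Lem}\label{L-Flat}
For each $\phi\in C^\infty_c(\bR^3)$ there are uniformly Lipschitz functions $\phi_\eps$, constant on each $B_i$ and supported within distance $o(1)$ of the support of $\phi$, such that $\phi_\eps\to\phi$ uniformly and strongly in $H^1(\bR^3)$.
\end{Lem}

Since $\grad\phi_\eps=0$ in the balls, for all $u,v\in\cW$ one has
\begin{equation}\label{Leib}
D(u,\phi_\eps v)-D(\phi_\eps u,v)=\int\grad\phi_\eps\cdot(v\grad u-u\grad v)\,dx\,.
\end{equation}
Take $u=WRa$ and $v=WRb$. By (\ref{EL}), the left hand side equals $4\pi(\la a,\phi_\eps Rb\ra-\la\phi_\eps Ra,b\ra)$. The right hand side is bounded by $C\ell\|a\|\|b\|$, because $\|u\|_{L^2}\le C\ell\|a\|$ and $\|\grad u\|_{L^2}\le C\|a\|$, and likewise for $v$. Thus the commutator of $R$ with multiplication by $\phi_\eps$ has norm $O(\ell)$.

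For a function $g$ on $\bR^3$, let $M_g$ be the operator on $X_\eps$ which multiplies by $g(x_i)$ on $B_i$. Polynomials in $(1+\lam)^{-1}$ are dense in $C([0,\infty])$. By uniform approximation, we obtain
\begin{equation}\label{Comm}
\|M_\phi f(K)-f(K)M_\phi\|\to0\qquad\hbox{for }\phi\in C_0(\bR^3)\,,\ f\in C([0,\infty])\,.
\end{equation}

By separability, there is a subsequence along which $\la M_\phi1,f(K)1\ra$ converges for all such $\phi$ and $f$. If $\phi\ge0$, then by (\ref{Comm}) this quantity equals $\la f(K)M_{\sqrt\phi}1,M_{\sqrt\phi}1\ra+o(1)$. Its limit therefore lies between $(\min f)\int\phi\,d\rho$ and $(\max f)\int\phi\,d\rho$. Hence the limit has the form $\int\phi L_f\,d\rho$, where $L_f$ is linear in $f$ and $\min f\le L_f\le\max f$. Apply the Riesz theorem at $\rho$-a.e. $x$, using a countable dense $\mathbf Q$-subspace of functions $f$. This gives probability measures $\nu_x$ on $[0,\infty]$ such that, with $\mu=\rho(dx)\nu_x(d\lam)$,
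\begin{equation}\label{Joint}
\la M_\phi1,f(K)1\ra\to\int\phi(x)f(\lam)\,d\mu\qquad\hbox{for }\phi\in C_0(\bR^3)\,,\ f\in C([0,\infty])\,.
\end{equation}
By (H1), for each bounded Borel function $g$ which is continuous $\rho$-a.e.,
\begin{equation}\label{Mg}
\|M_g1\|\to\|g\|_{L^2(\rho)}\,.
\end{equation}
Approximating $g$ in $L^2(\rho)$ shows that (\ref{Joint}) also holds for $\phi=g$. In particular $\Gamma_\eps(p)\to\int\frac{p\lam}{p+\lam}d\mu$. Letting $p\to\infty$ and using (\ref{QS}), we find
\begin{equation}\label{Mom}
\int\lam\,d\mu\le\liminf Q_\eps\le1\,.
\end{equation}
Thus $\mu$ gives no mass to $\lam=\infty$. In Steps 3--6 we work along a sequence for which (\ref{Joint}) holds.

\medskip
\noindent\textit{Step 3: compactness and oscillating test functions.}

Let $\cD$ be the space of finite sums $\psi(x,\lam)=\sum_{n\ge0}\psi_n(x)(1+\lam)^{-n}$ with $\psi_n\in C^\infty_c(\Om)$. It is dense in $L^2(\mu)$. Set $J_\eps\psi:=\sum_nM_{\psi_n}R^n1\in X_\eps$. By (\ref{Comm}) and (\ref{Joint}), $\|J_\eps\psi\|\to\|\psi\|_{L^2(\mu)}$.

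For $a_\eps\in X_\eps$ and $\theta\in L^2(\mu)$, we write $a_\eps\sto\theta$ if $\|a_\eps\|$ is bounded and
$$
\la a_\eps,J_\eps\psi\ra\to\int\theta\psi\,d\mu\qquad\hbox{for all }\psi\in\cD\,.
$$
By diagonal extraction and the Riesz theorem in $L^2(\mu)$, every bounded family has a subsequence converging in this sense. For $g$ as in (\ref{Mg}), approximation in $L^2(\rho)$ by functions in $C_c^\infty(\Om)$ shows that $M_g1\sto g$, and that
\begin{equation}\label{Avg}
a_\eps\sto\theta\quad\Longrightarrow\quad\eps\sum_ig(x_i)(a_\eps)_i=\la a_\eps,M_g1\ra\to\int g\theta\,d\mu\,.
\end{equation}

\begin{Lem}\label{L-Key}
Let $O\subset\Om$ be open, let $\phi\in C^\infty_c(O)$ and $n\ge1$. Set $\psi=\phi(x)(1+\lam)^{-n}$ and $\Phi_\eps:=\phi_\eps WR^n1$. Then $\Phi_\eps\to0$ in $L^2(\bR^3)$ and $\|\Phi_\eps-J_\eps\psi\|\to0$.

Assume moreover that $u_\eps\wto u$ in $H^1(O)$ with $\int_Ok_\eps|\grad u_\eps|^2\le C$, that $a_\eps\sto\theta$, and that $u_\eps=a_\eps$ on each $B_i\subset O$. Then $\lam(\theta-u)\psi\in L^1(\mu)$ and
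$$
D(u_\eps,\Phi_\eps)\to4\pi\int\lam\,(\theta-u)\,\psi\,d\mu\,.
$$
\end{Lem}

By the Stone--Weierstrass theorem, a function $F$ such that $F\psi\in L^1(\mu)$ and $\int F\psi\,d\mu=0$ for all these $\psi$ vanishes $\mu$-a.e. on $O\times[0,\infty)$.

\medskip
\noindent\textit{Step 4: identification of $\nu$ with the spectrum.}

Let $O=B(x,r)\subset\Om$ with $\rho(O)>0$ and $\rho(\partial O)=0$, and let $p>0$. Keep only the balls centered in $O$, and call their union $B'$. Let $k'=\ka$ on $B'$ and $k'=1$ elsewhere. Let $u_\eps$ minimize
$$
\frac1{4\pi}\int_{\bR^3}k'|\grad u|^2dy+p\,\|(u-1)\indc_{B'}\|^2
$$
among functions vanishing at infinity, and set $a_\eps=u_\eps\indc_{B'}\in X_\eps$. After dilation by $1/\eps$, the function $a_\eps$ becomes $p(p+K_Z)^{-1}1$ with $Z=Z_\eps(x,r)$. Hence
\begin{equation}\label{Loc}
\la1-a_\eps,\indc_{B'}\ra=\eps\,\#Z\int\frac\lam{p+\lam}\,\nu_Z(d\lam)\,,\qquad\hbox{where }\eps\,\#Z\to\rho(O)\,.
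\end{equation}
Comparison with $0$ bounds the energy of $u_\eps$. Truncation and the maximum principle give $0\le u_\eps(y)\le\min(1,\sum_{x_i\in O}\eps/|y-x_i|)$.

From any subsequence, extract another one along which $u_\eps\wto u$ in $H^1(O)$ and $a_\eps\sto\theta$. Then $u$ is bounded a.e. by the Newtonian potential of $\rho|_O$. This potential is superharmonic, so taking averages on small balls shows that the bound holds quasi-everywhere. Therefore
$$
0\le u\le\min(1,U_{2r})\qquad\rho\hbox{-a.e. in }O\,.
$$
Use $\Phi_\eps$ as a test function in the Euler--Lagrange equation for $u_\eps$, and apply Lemma \ref{L-Key} in smaller concentric balls, where $k'=k_\eps$ for small $\eps$. We obtain $\lam(\theta-u)=p(1-\theta)$, that is
$$
1-\theta=\frac\lam{p+\lam}(1-u)\qquad\mu\hbox{-a.e. on }O\times[0,\infty)\,.
$$
By (\ref{Loc}) and (\ref{Avg}) with $g=\indc_O$,
\begin{multline*}
\limsup_{\eps\to0}\left|\int\frac\lam{p+\lam}\,d\nu_{Z_\eps(x,r)}-\frac1{\rho(O)}\int_O\int\frac\lam{p+\lam}\,\nu_y(d\lam)\rho(dy)\right|\\
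\le\frac1{\rho(O)}\int_O\min(1,U_{2r})\,d\rho\,.
\end{multline*}
Let $r\to0$ and apply the Lebesgue--Besicovitch differentiation theorem. For $\rho$-a.e. $x$, the upper limit of the right hand side is at most $U_\de(x)$ for every rational $\de>0$, so it is zero by Lemma \ref{L-App} c). For $\rho$-a.e. $x$, the average on the left tends to $\int\frac\lam{p+\lam}d\nu_x$ for every rational $p>0$. These integrals determine a probability measure, and $\cP_1$ is compact. Hence $\nu_x\in\cP_1$ and (\ref{DefSpec}) holds.

This proves the first assertion of the theorem. Since the spectrum is unique and is inherited by subsequences, we also have the following principle.

\begin{itemize}
\item[$(*)$] If (\ref{Joint}) holds for one admissible $\ell$, the sequence has spectrum $\nu$. If the sequence has spectrum $\nu$, then (\ref{Joint}) holds for every admissible $\ell$, without extraction.
\end{itemize}

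\noindent\textit{Step 5: convergence of the resolvents.}

For $g_\eps$ bounded in $\cH_\eps$, we write $g_\eps\sto(g,\xi)$ if $g_\eps\wto g$ in $L^2(\Om)$ and $g_\eps|_{B_\eps}\sto\xi$. We claim that
\begin{equation}\label{Res}
g_\eps\sto(g,\xi)\quad\Longrightarrow\quad u_\eps:=(1+\cA_\eps)^{-1}g_\eps\sto(1+\cA)^{-1}(g,\xi)\,.
\end{equation}
For each $\Phi\in H^1(\Om)$ with $D(\Phi,\Phi)<\infty$, one has
$$
\int_{A_\eps}(u_\eps-g_\eps)\Phi\,dx+\beta\la u_\eps-g_\eps,\Phi\ra+\si D(u_\eps,\Phi)=0\,.
$$
Taking $\Phi=u_\eps$ shows that $u_\eps$ is bounded in $\cH_\eps$ and that $D(u_\eps,u_\eps)\le C$. Consider a subsequence with $u_\eps\sto(u,\theta)$. Since $\ka\ge1$, we have $u_\eps\wto u$ in $H^1(\Om)$.

Take first $\Phi=\Phi_\eps$. Lemma \ref{L-Key} with $O=\Om$ gives
\begin{equation}\label{Eq1}
\beta(\theta-\xi)=4\pi\si\lam\,(u-\theta)\qquad\mu\hbox{-a.e.}
\end{equation}
In particular $\lam(u-\theta)\in L^2(\mu)$. Take next $\Phi=\phi_\eps$ with $\phi\in C^\infty_c(\bR^3)$. Lemma \ref{L-Flat} and (\ref{Avg}) give, for $v=\phi$,
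\begin{equation}\label{Eq2}
\int_\Om(u-g)v\,dx+\beta\int(\theta-\xi)v\,d\mu+\si\int_\Om\grad u\cdot\grad v\,dx=0\,.
\end{equation}
By Lemma \ref{L-App} b), this extends to all $v\in H^1\cap L^\infty(\Om)$. For such $v$ and for $\eta\in L^2(\mu)$, equations (\ref{Eq1}) and (\ref{Eq2}) combine into
\begin{multline}\label{Eq3}
\int_\Om(u-g)v\,dx+\beta\int(\theta-\xi)\eta\,d\mu\\
+\si\int_\Om\grad u\cdot\grad v\,dx+4\pi\si\int\lam(u-\theta)(v-\eta)\,d\mu=0\,.
\end{multline}
For $(v,\eta)=(\tau_Mu,\tau_M\theta)$, the last integrand is nonnegative and the other terms are bounded as $M\to\infty$. By Fatou's lemma, $(u,\theta)\in\cV$. For arbitrary $(v,\eta)\in\cV$, write (\ref{Eq3}) for $(\tau_Mv,\tau_M\eta)$ and use $|\tau_Mv-\tau_M\eta|\le|v-\eta|$ to let $M\to\infty$. Thus (\ref{Eq3}) holds on $\cV$, which means that $(u,\theta)=(1+\cA)^{-1}(g,\xi)$. The limit point is unique, and (\ref{Res}) follows.

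\medskip
\noindent\textit{Step 6: proof of a).}

Extract a subsequence with $T^{in}_\eps\sto(T^{in},\theta^{in})$. In the special case of the statement, the whole sequence converges to $(T^{in},g)$ by Step 3. Iterating (\ref{Res}) gives
$$
F(\cA_\eps)T^{in}_\eps\sto F(\cA)(T^{in},\theta^{in})
$$
when $F(s)$ is a polynomial in $(1+s)^{-1}$. By uniform approximation on $[0,\infty]$ and the spectral theorem, this holds for $F(s)=e^{-ts}$. Hence $T_\eps(t)\sto(T(t),\theta(t))$ for each $t\ge0$, and (\ref{Avg}) gives the convergence of $\vartheta_\eps(t)$. The spectral theorem also gives
$$
\sup_{t>0}\,t\,D(T_\eps(t),T_\eps(t))+\int_0^\infty D(T_\eps(t),T_\eps(t))\,dt\le C\,,
$$
which yields the convergences involving $H^1(\Om)$.

\medskip
\noindent\textit{Step 7: proof of b).}

Let $\nu$ be any rate distribution, let $\alpha=4\pi\si'$, and let $(u,\hat\theta)=(p+\cA)^{-1}(0,1)$. The function $v_p:=pu=p\int_0^\infty e^{-pt}T(t)dt$ is determined by $T$. Testing with $(0,\eta)$ for bounded $\eta$ gives $(p+\alpha\lam)(\hat\theta-u)=1-v_p$. Testing with $(\phi,0)$ for $\phi\in H^1\cap L^\infty(\Om)$ then gives
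\begin{equation}\label{Lap}
p\int_\Om v_p\phi\,dx+\si\int_\Om\grad v_p\cdot\grad\phi\,dx=4\pi\si\int G_p\,(1-v_p)\phi\,d\rho\,,
\end{equation}
where $G_p(x):=\int\frac{p\lam}{p+\alpha\lam}\nu_x(d\lam)\in[0,1]$. Taking $\phi=\bar v_p:=\min(v_p^+,1)$, we get $p\|\bar v_p\|^2_{L^2}+\si\|\grad\bar v_p\|^2_{L^2}\le4\pi\si$. So $\bar v_p\wto0$ in $H^1(\Om)$ as $p\to\infty$, and Lemma \ref{L-App} a) shows that $\rho(\{v_p=1\})\to0$.

Suppose that $\nu'$ gives the same $T$, and let $Y=\{x:\nu_x\ne\nu'_x\}$. By (\ref{Lap}), $(G_p-G'_p)(1-v_p)=0$ holds $\rho$-a.e. for each $p$. For $x\in Y$, the analytic function $p\mapsto G_p(x)-G'_p(x)$ is not identically zero, so it has countably many zeros. By Fubini's theorem, for a.e. $p$ we have $G_p\ne G_p'$ at $\rho$-a.e. point of $Y$, whence $\rho(Y)\le\rho(\{v_p=1\})$. Letting $p\to\infty$ gives $\rho(Y)=0$.

\medskip
\noindent\textit{Step 8: proof of c).}

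Let $\ka_\eps\to\infty$ and $\bar\lam:=\int\lam\,d\mu$. By $(*)$ we may use any admissible $\ell$. Inequality (\ref{GLow}) gives, for $p>1$,
$$
\int\frac{p\lam}{p+\lam}\,d\mu\ge\Big(1-\frac1p\Big)\limsup Q_\eps\,.
$$
Together with (\ref{Mom}), this shows that $Q_\eps\to\bar\lam$. The same inequality now reads $\int\frac{p\lam^2}{p+\lam}d\mu\le\bar\lam$. Hence $\int\lam^2d\mu\le\bar\lam$ and $\int(\lam-1)^2d\mu\le1-\bar\lam$. By (\ref{QS}),
$$
\tfrac25\limsup\tilde S_\eps\le1-\bar\lam\le2\limsup\tilde S_\eps\,.
$$
It remains to find an admissible $\ell$ with $\limsup\tilde S_\eps=S$. For every $\de>0$ one has $\tilde S_\eps\le S_\eps(\de)+(N\eps)^2\de^{-1}e^{-\de/\ell}$, so that $\limsup\tilde S_\eps\le S$ always holds. Choose $\eps_n\downarrow0$ with $S_{\eps_n}(n^{-2})\ge S-1/n$, and replace $\ell_{\eps_n}$ by $\max(\ell_{\eps_n},1/n)$. The new sequence is admissible, and $\tilde S_{\eps_n}\ge e^{-1/n}S_{\eps_n}(n^{-2})$. This completes the proof of Theorem \ref{T-Hom}. \qed

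\section{Proof of Theorem \ref{T-Crit}}

Assume a). Every subsequence has a further subsequence with a spectrum, and its screening index is still zero. By Theorem \ref{T-Hom} c), this spectrum is $\de_1$. By Theorem \ref{T-Hom} a), after another extraction $T_\eps$ homogenizes to a solution of (\ref{2T}). The convergence at $t=0$ identifies its data. The limit is thus independent of the subsequence, and b) follows.

Statement c) is a special case of b).

Assume c), and fix an admissible $\ell$. Along any subsequence satisfying (\ref{Joint}), Theorem \ref{T-Hom} a) and b) show that $\nu_x=\de_1$. Hence (\ref{Joint}) holds for the whole sequence with $\nu_x=\de_1$, and by $(*)$ the whole sequence has spectrum $\de_1$. In particular $\Gamma_\eps(1)\to\frac12$, so that $\ka_\eps\to\infty$ by (\ref{GUp}). Theorem \ref{T-Hom} c) then gives $S=0$. \qed

\section{Proof of Theorem \ref{T-All}}

Here $\ka=\infty$, and we identify $X_\eps$ with $\bR^N$.

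\medskip
\noindent\textit{Step 1: necessary conditions.}

Statement a) follows from Proposition \ref{P-Ex} a) and Theorem \ref{T-Hom} c). The inclusion $\subset$ in c) follows from (\ref{DefSpec}).

Suppose that a cluster $Z$ has mutual distances at least $L>2$. Extend $a\in\bR^Z$ by using the capacitary potential of each unit ball in the concentric ball of radius $L/2$. These potentials have disjoint supports and energy $4\pi(1-2/L)^{-1}$. Thus $0\le K_Z\le(1-2/L)^{-1}$, and (\ref{DefSpec}) gives the inclusion $\subset$ in b).

\medskip
\noindent\textit{Step 2: assembling clusters.}

Let $\rho=\rho^1+\dots+\rho^m$ with $\rho^k\ge0$. For each $k$ and $\eps$, let $Z^k=Z^k_\eps$ be a cluster of $n_k$ points with mutual distances larger than $d_\eps/\eps$, such that $\nu_{Z^k}\to\nu^k$. Assume that there are $h=h_\eps\to0$ and constants $\Lambda\ge1$ and $\eta\in(0,1]$ such that the mutual distances in $Z^k$ are at least $2+\eta$, and
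\begin{equation}\label{Glue}
h\le\eps n_k\le\Lambda h\,,\qquad\eps Z^k\subset B(0,\Lambda h)\,,\qquad d_\eps\le\Lambda h\,.
\end{equation}
We claim that the rate distribution defined by $\mu=\sum_k\rho^k\otimes\nu^k$ belongs to $\Sigma$.

Let $(y_s,k_s)_{s\ge1}$ be independent with law $\sum_k\rho^k\otimes\de_k$. Fix a realization for which Proposition \ref{P-Ex} c) holds with $h$ in place of $\eps$, and for which the empirical measures of $(y_s,k_s)$ converge narrowly. For $s\le1/h$, let $P_s(\de)$ be the sum of $h/|y_s-y_{s'}|$ over the indices $s'\le1/h$ with $0<|y_s-y_{s'}|<\de$. Then
\begin{equation}\label{Ps}
\lim_{\de\to0}\limsup_{\eps\to0}\,h\sum_{s\le1/h}\min(1,P_s(\de))=0\,.
\end{equation}
Retain the index $s$ if $s\le1/(\eps n_{k_s})$ and if $y_s$ is at distance larger than $8\Lambda h$ from $\bR^3\setminus\Om$ and from all other $y_{s'}$ with $s'\le1/h$. The distance conditions exclude only $o(1/h)$ indices. For each retained $s$, place balls of radius $\eps$ at the points of $y_s+\eps Z^{k_s}$, and let $I_s$ be the set of their labels. Since $\eps\le\Lambda h$, these balls lie in $\Om$, and their centers are at distances larger than $d_\eps$. The part of $\rho_\eps$ coming from the clusters of type $k$ converges narrowly to $\rho^k$. In particular (H1) holds.

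Choose an admissible $\ell$ with $h/\ell\to0$. Let $K_0$ be the block diagonal matrix with blocks $K_{Z^{k_s}}$. Let $b\in[-1,1]^N$, and let $V_sb$ be the harmonic extension, vanishing at infinity, of the values of $b$ on the balls of $I_s$ alone. The function $z=Wb-V_sb$ vanishes on these balls and at infinity, and $|z|\le2$. Outside $B_\eps$,
$$
|(-\Delta+\ell^{-2})z|=\ell^{-2}|V_sb|\le\ell^{-2}\sum_{j\in I_s}\frac\eps{|x-x_j|}\,.
$$
Since $(-\Delta+\ell^{-2})\frac{1-e^{-|x|/\ell}}{|x|}=\frac{\ell^{-2}}{|x|}$, the maximum principle gives
$$
|z|\le\sum_{j\in I_s}\eps\,\frac{1-e^{-|x-x_j|/\ell}}{|x-x_j|}+2\sum_{j\notin I_s}\chi_j\le\frac{\Lambda h}\ell+2\sum_{j\notin I_s}\chi_j\,.
$$
If $x\in B(y_s,3\Lambda h)$ and $j\in I_{s'}$ with $s'\ne s$, then $|x-x_j|\ge\frac12|y_s-y_{s'}|$. The clusters with $|y_s-y_{s'}|\ge\de$ contribute at most $C\de^{-1}e^{-\de/(2\ell)}$ to the last sum. Hence, for fixed $\de$ and uniformly in $s$ and $b$,
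$$
|z|\le C\min(1,P_s(\de))+o(1)\qquad\hbox{on }B(y_s,3\Lambda h)\,,
$$
with $C$ independent of $\de$.

Let $\zeta\in C^\infty_c(B(0,1+\eta))$ equal $1$ on the unit ball, and let $\zeta_i=\zeta((\cdot-x_i)/\eps)$. For $i\in I_s$, this function vanishes on the other balls and is supported in $B(y_s,3\Lambda h)$. Therefore
$$
4\pi\eps\,(Kb-K_0b)_i=E(Wb,\zeta_i)-\int\grad V_sb\cdot\grad\zeta_i\,dx=-\int z\Delta\zeta_i\,dx+\ell^{-2}\int\zeta_iWb\,dx\,,
$$
and $|(Kb-K_0b)_i|\le C\min(1,P_s(\de))+o(1)$. By (\ref{Glue}) and (\ref{Ps}), $\|(K-K_0)b\|\to0$ uniformly in $b\in[-1,1]^N$.

The matrix $R_0=(1+K_0)^{-1}$ preserves $[0,1]^N$, as in (\ref{MaxP}), and $R-R_0=R(K_0-K)R_0$. By induction, $\|R^n1-R_0^n1\|\to0$ for each $n$. Thus, for $\phi\in C_0(\bR^3)$,
\begin{align*}
\la M_\phi1,R^n1\ra&=\sum_{s\ \mathrm{retained}}\eps n_{k_s}\phi(y_s)\int(1+\lam)^{-n}d\nu_{Z^{k_s}}+o(1)\\
&\to\sum_k\int\phi\,d\rho^k\int(1+\lam)^{-n}d\nu^k\,.
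\end{align*}
This implies (\ref{Joint}), and the claim follows from $(*)$.

\medskip
\noindent\textit{Step 3: closure of $\Sigma$, and the equality in c).}

Let $\nu^{(j)}\in\Sigma$, and assume that $\nu^{(j)}_x\to\nu_x$ for $\rho$-a.e. $x$. For each $j$, choose configurations with spectrum $\nu^{(j)}$ and an admissible $\ell^{(j)}$. At the parameter $\eps$, use the configuration and the length of index $j(\eps)$. If $j(\eps)\to\infty$ slowly enough, then $\ell\to0$ and $(\eps+\omega_\eps)/\ell\to0$, and (\ref{Joint}) holds with the limit $\nu$ for a countable dense set of pairs $(\phi,f)$. So (H1) and (\ref{Joint}) hold, and $\nu\in\Sigma$ by $(*)$.

Every measurable map with values in $\cN_L$ is a pointwise limit of measurable maps taking finitely many values $\nu_{Z^k}$, where the $Z^k$ have mutual distances larger than $L$. If $d_\eps=L\eps$, such maps belong to $\Sigma$ by Step 2, applied with fixed clusters, with $h=\eps$, and with the restrictions of $\rho$ to the level sets as the $\rho^k$. This proves the equality in c).

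\medskip
\noindent\textit{Step 4: spherical shells, and the equality in b).}

We use the following estimate. Let $Z=\{z_j\}$ have mutual distances at least $3$, let $a,b\in\bR^Z$, and let $v=\sum_jb_j\min(1,|\cdot-z_j|^{-1})$. Then
\begin{equation}\label{Flux}
\max_i|(K_Za)_i-b_i|\le C\sup_{B_Z}|a-v|\,,
\end{equation}
with a universal constant $C$. Indeed, with $\zeta$ as above for $\eta=1$, one has $4\pi((K_Za)_i-b_i)=-\int(Va-v)\Delta\zeta(\cdot-z_i)$, and $|Va-v|\le\sup_{B_Z}|a-v|$ by the maximum principle.

Under the assumptions of b), set $L=2d_\eps/\eps$, so that $L\to\infty$ and $\eps^2L^3\to0$. Choose $\tau=\tau_\eps\to0$ with $\tau L\to\infty$ and $\eps^2L^3/\tau\to0$. Given $\lam_0\in(0,1)$, let $s=1/\lam_0-1$, define $r$ by $4\pi\tau r^2=sL^3$, and set
$$
Z:=\{z\in L\bZ^3:\ r\le|z|\le(1+\tau)r\}\,.
$$
Then $\eps r\to0$ and $\tau r/L\to\infty$. Comparing the shell with the union of the cubes of side $L$ centered on $Z$, we find that $\#Z\sim4\pi\tau r^3/L^3=sr$, and that the normalized counting measure on $Z/r$ tends to the uniform probability on the unit sphere.

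For $z\in Z$ and $t\ge L$, the cubes centered on $Z\cap\overline{B(z,t)}$ lie in the intersection of $B(z,2t)$ with a shell of thickness at most $3\tau r$. Their number is thus at most $Ct^2\tau r/L^3\le Ct^2/r$. Hence the sum of $1/|z-z'|$ over the $z'\in Z$ with $0<|z-z'|\le\de r$ is at most $C\de$. The truncated kernel $\min(1/\de,1/|x-y|)$ is bounded and Lipschitz, and the potential of the uniform probability on the unit sphere equals $1$ on that sphere. Letting $\eps\to0$ and then $\de\to0$, we obtain
$$
\sum_{z'\in Z\setminus\{z\}}\frac1{|z-z'|}\to s\qquad\hbox{uniformly in }z\in Z\,.
$$
Apply (\ref{Flux}) with $a\equiv1$ and $b\equiv\lam_0$. Since $L\to\infty$, we have $v=\lam_0(1+s)+o(1)=1+o(1)$ uniformly on $B_Z$. Therefore
$$
\int(\lam-\lam_0)^2\nu_Z(d\lam)=\frac1{\#Z}\sum_i\big((K_Z1)_i-\lam_0\big)^2\to0\,,
$$
that is, $\nu_Z\to\de_{\lam_0}$.

Let now $\nu_x$ be carried by $[0,1]$. Partition $[0,1]$ into $m$ intervals $J_k$ of equal length, with midpoints $\lam_k$. Let $\rho^k=\nu_x(J_k)\rho(dx)$, and let $Z^k$ be the shell built for $\lam_k$. The radii and the cardinalities of these shells are all comparable, so (\ref{Glue}) holds for small $\eps$ with $h=\eps\min_kn_k$. By Step 2, the map $x\mapsto\sum_k\nu_x(J_k)\de_{\lam_k}$ belongs to $\Sigma$. Letting $m\to\infty$ and using Step 3 proves b).

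\medskip
\noindent\textit{Step 5: the set in c) is strictly larger.}

A sequence as in b) satisfies the constraint in c) for small $\eps$, so $\cN_L$ contains every probability measure on $[0,1]$. Consider now $Z=\{-te,0,te\}$ with $|e|=1$ and $t$ large. Estimate (\ref{Flux}) with $a=b+t^{-1}Gb$ gives
$$
K_Z=I-t^{-1}G+O(t^{-2})\,,\qquad\hbox{where }G=\begin{pmatrix}0&1&1/2\\1&0&1\\1/2&1&0\end{pmatrix}.
$$
Both $K_Z$ and $G$ preserve the plane $\{b_1=b_3\}$. On this plane $G$ has the eigenvalues $(1\pm\sqrt{33})/4$, and $(1,1,1)$ is not an eigenvector. Hence, for large $t$, the measure $\nu_Z\in\cN_L$ has an atom at $1+(\sqrt{33}-1)/(4t)+O(t^{-2})>1$. \qed

\section{Proof of Lemmas \ref{L-Charge}, \ref{L-Flat} and \ref{L-Key}}\label{S-Lem}

\begin{proof}[Proof of Lemma \ref{L-Charge}]
The measure
$$
e_i:=(-\Delta+\ell^{-2})\chi_i=(\eps^{-1}+\ell^{-1})\,dS|_{\partial B_i}+\ell^{-2}\indc_{B_i}dx
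$$
has mass $4\pi\eps\gamma$, where $\gamma=1+\eps/\ell+\eps^2/(3\ell^2)\to1$. By the maximum principle $\chi_i\le W1\le1$, with equality on $B_i$. Comparing normal derivatives, we see that $q:=(-\Delta+\ell^{-2})W1$ is a measure carried by $B_\eps$, with $0\le q\le e_i$ on $B_i$. Write $q(B_i)=4\pi\eps c_i$. Then $0\le c_i\le\gamma$ and $E(W1,y)=\int y\,dq$ for $y\in\cW$. In particular $Q_\eps=\eps\sum_ic_i$.

By symmetry of $E$, we have $\int\chi_i\,dq=\int W1\,de_i=4\pi\eps\gamma$. If $x\in B_j$ with $j\ne i$, then $|x-x_i|$ differs from $|x_j-x_i|$ by at most $\eps<\frac12|x_j-x_i|$. So $\frac23g_{ij}\le\chi_i\le2e^{2\eps/\ell}g_{ij}$ on $B_j$, and
\begin{equation}\label{ci}
\tfrac23\sum_{j\ne i}g_{ij}c_j\le\gamma-c_i\le2e^{2\eps/\ell}\sum_{j\ne i}g_{ij}c_j\,.
\end{equation}
Set $P_i=\sum_{j\ne i}g_{ij}$, and note that $\eps\sum_i(\gamma-c_i)=1-Q_\eps+o(1)$. The right inequality in (\ref{ci}) gives $\gamma-c_i\le2\gamma e^{2\eps/\ell}\min(1,P_i)$, whence the upper bound in (\ref{QS}). For the lower bound, use $\gamma\min(1,P_i)\le(\gamma-c_i)+c_iP_i$, together with
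$$
\sum_ic_iP_i=\sum_j\sum_{i\ne j}g_{ji}c_i\le\tfrac32\sum_j(\gamma-c_j)\,.
$$

By the spectral theorem,
$$
\Gamma_\eps(p)=\min_{w\in\cW}\Big(\tfrac1{4\pi}E(w,w)+p\|w-1\|^2\Big)\,.
$$
Write $w=W1-y$. The bound $q\le e_i$ and the trace and Poincar\'e inequalities in $B_i$ give $\int_{B_i}|y-y_i|\,dq\le C\eps^{1/2}\|\grad y\|_{L^2(B_i)}$. Summing over $i$ and using $N\eps\le C$, we see that the quantity to be minimized is at least
$$
Q_\eps-2\eps\sum_ic_iy_i+p\,\eps\sum_iy_i^2-C\|\grad y\|_{L^2(B_\eps)}+\frac\ka{4\pi}\|\grad y\|^2_{L^2(B_\eps)}\,.
$$
This is at least $Q_\eps-\frac\eps p\sum_ic_i^2-C/\ka$. Since $c_i^2\le\gamma c_i$, we obtain (\ref{GLow}).

Finally, let $0\le\zeta\in C^\infty_c(B(0,1))$ have mean $1$ on the unit ball. For $\ka<\infty$ and $0\le t\le1$, take $w=\frac12W1+t\sum_i\zeta((\cdot-x_i)/\eps)$. The cross term in $E(w,w)$ is $O(\eps^2/\ell^2)$, so that
$$
\Gamma_\eps(1)\le\tfrac14Q_\eps+\tfrac14-t+C\ka t^2+o(1)\,,
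$$
with $C\ge1$. Since $Q_\eps\le1+o(1)$, the choice $t=1/(2C\ka)$ gives (\ref{GUp}). For $\ka=\infty$, take $w=\frac12W1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Flat}]
We first approximate the function $x\mapsto e\cdot x$, where $|e|=1$. A \emph{chain} is a sequence of labels $i_1,\dots,i_m$, with $m\ge1$. Its cost is
$$
e\cdot x_{i_1}-\eps+\sum_{k=1}^{m-1}\dist(B_{i_k},B_{i_{k+1}})\,.
$$
Let $p_j$ be the least cost of a chain ending at $j$. Removing a loop does not increase the cost, so we can fix, for each $j$, an optimal chain with distinct labels. Let $m_\eps$ be the largest number of labels in these chains. Define
$$
\pi_e(x):=\min\Big(e\cdot x\,,\ \min_i\big(p_i+\dist(x,B_i)\big)\Big)\,.
$$
This function is $1$-Lipschitz. It equals $p_j$ on $B_j$, because $p_j\le e\cdot x_j-\eps$ and $p_j\le p_i+\dist(B_i,B_j)$. Since $\dist(B_i,B_j)\ge e\cdot(x_j-x_i)-2\eps$, we have $p_j\ge e\cdot x_j+\eps-2m_\eps\eps$. Therefore
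$$
0\le e\cdot x-\pi_e(x)\le2m_\eps\eps\qquad\hbox{for all }x\in\bR^3\,.
$$

We claim that $m_\eps\eps\to0$. Suppose that $m_\eps\eps\ge2\tau>0$ along a subsequence. By (H1) there is a closed ball $F$ with $\rho_\eps(\bR^3\setminus F)\le\tau$ for all $\eps$. In a chain with $m_\eps$ labels, consider the part between the first and the last center lying in $F$. It contains at least $\tau/\eps$ centers. By optimality, the sum of its gaps is at most the distance between its two extreme balls. The polygonal line through its centers thus has length at most $\operatorname{diam}F+2N\eps$. By Ascoli's theorem, a subsequence of these lines converges uniformly to a Lipschitz curve. By (H1), every closed neighborhood of this curve has $\rho$-measure at least $\tau$, and so has the curve itself. A curve of finite length has zero capacity in $\bR^3$, so this contradicts (H2).

Thus $\pi_e\to e\cdot x$ uniformly, and $\grad\pi_e\wto e$ in $L^2_{loc}$. Since $|\grad\pi_e-e|^2\le2(1-e\cdot\grad\pi_e)$, the last convergence is strong. The function $\phi_\eps:=\phi(\pi_{e_1},\pi_{e_2},\pi_{e_3})$, where $(e_1,e_2,e_3)$ is the canonical basis, has all the required properties.
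\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Key}]
Set $w=WR^n1$, $b=R^{n-1}1-R^n1$ and $f(\lam)=\lam(1+\lam)^{-n}$. By (\ref{EL}) and (\ref{MaxP}),
\begin{equation}\label{wEq}
E(w,v)=4\pi\la b,v\ra\ \hbox{ for }v\in\cW\,,\qquad0\le w\le1\,,\qquad|b|\le1\,,\qquad b=f(K)1\,.
\end{equation}
Hence $E(w,w)\le C$, so that $w\to0$ strongly in $L^2$ and weakly in $H^1$. The first assertion follows, since $\Phi_\eps=\phi_\eps R^n1$ on $B_\eps$.

Let $z_\eps=\phi_\eps u_\eps$ and $z=\phi u$. For small $\eps$ we have $z_\eps\in\cW$, the quantities $D(z_\eps,z_\eps)$ and $\|z_\eps\|$ are bounded, and $z_\eps\wto z$ in $H^1(\bR^3)$. Set $m_\eps:=\ell^{-2}w$. By (\ref{Leib}) and (\ref{wEq}),
$$
D(u_\eps,\Phi_\eps)=4\pi\la b,\phi_\eps a_\eps\ra-\int m_\eps z_\eps\,dx+\int\grad\phi_\eps\cdot(w\grad u_\eps-u_\eps\grad w)\,dx\,.
$$
The first term tends to $4\pi\int\lam\theta\psi\,d\mu$. The last one tends to $0$, because $u_\eps\grad\phi_\eps\to u\grad\phi$ strongly in $L^2$ by Rellich's theorem and Lemma \ref{L-Flat}. It remains to prove that $z\in L^1(m)$ and
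\begin{equation}\label{Goal}
\int m_\eps z_\eps\,dx\to\int z\,dm\,,\qquad\hbox{where }m:=4\pi\Big(\int f\,d\nu_x\Big)\rho(dx)\le4\pi\rho\,.
\end{equation}

\smallskip
\noindent\textit{Smooth functions.} For $\varphi\in C^\infty_c(\bR^3)$, take $v=\varphi_\eps$ in (\ref{wEq}). Since $D(w,\varphi_\eps)\to0$, (\ref{Joint}) gives $\int m_\eps\varphi_\eps\,dx\to\int\varphi\,dm$. Let $Y_\ell(x)=e^{-|x|/\ell}/(4\pi\ell^2|x|)$. This is an approximate identity, with $\|\grad Y_\ell\|_{L^1}=C/\ell$. By (\ref{MaxP}),
\begin{equation}\label{mBound}
0\le m_\eps\le C\,Y_\ell*\rho_\eps\,.
\end{equation}
In particular $m_\eps$ is bounded in $L^1$, and $\int m_\eps\varphi\,dx\to\int\varphi\,dm$.

\smallskip
\noindent\textit{Bounded sequences.} Let $y_\eps\wto y$ in $H^1(\bR^3)$ with $\|y_\eps\|_{L^\infty}\le C$, and let $\varphi\in C^\infty_c(\bR^3)$. The functions $Y_\ell*|y_\eps-\varphi|$ are uniformly bounded, have Lipschitz constant $O(1/\ell)$, and converge weakly in $H^1$ to $|y-\varphi|$. By (\ref{mBound}), the admissibility of $\ell$ and Lemma \ref{L-App} a),
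$$
\int m_\eps|y_\eps-\varphi|\,dx\le C\int Y_\ell*|y_\eps-\varphi|\,d\rho+O(\omega_\eps/\ell)\to C\int|y-\varphi|\,d\rho\,,
$$
with $C$ independent of $\varphi$. Choosing $\varphi$ close to $y$ in $L^1(\rho)$, we conclude that
\begin{equation}\label{Bdd}
\int m_\eps y_\eps\,dx\to\int y\,dm\,.
\end{equation}

\smallskip
\noindent\textit{Uniform integrability.} Let $y\in\cW$ be bounded, and set $I=\int k_\eps y^2|\grad w|^2dx$. Taking $v=wy^2$ in (\ref{wEq}) gives $I\le4\pi\|y\|^2+2I^{1/2}D(y,y)^{1/2}$, so that $I\le8\pi\|y\|^2+4D(y,y)$. Taking $v=y^2$ then gives
$$
\int m_\eps y^2dx\le4\pi\|y\|^2+2I^{1/2}D(y,y)^{1/2}\le C\big(\|y\|^2+D(y,y)\big)\,.
$$
Applying this to $y=\tau_Mz_\eps$ and letting $M\to\infty$, we get $\int m_\eps z_\eps^2dx\le C$. By (\ref{Bdd}) with $y_\eps=(\tau_Mz_\eps)^2$, we also get $\int z^2dm\le C$. Replacing $z_\eps$ and $z$ by $\tau_Mz_\eps$ and $\tau_Mz$ therefore changes each side of (\ref{Goal}) by at most $C/M$. So (\ref{Goal}) follows from (\ref{Bdd}).
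\end{proof}

\appendix

\section{Some Facts on Capacity}

We use the following classical results; see \cite[Sections 4.7 and 4.8]{EG} and \cite{Lan}. ``Quasi-everywhere'' (q.e.) means outside a set of zero Newtonian capacity.
\begin{itemize}
\item The averages of a function in $H^1$ on small balls converge q.e. to its quasi-continuous representative.
\item A sequence converging strongly in $H^1$ has a subsequence converging q.e.
\item A subset of $\bR^3$ of finite one-dimensional Hausdorff measure has zero capacity.
\item The Newtonian potential of a finite positive measure is finite q.e. A positive measure of finite energy vanishes on sets of zero capacity.
\end{itemize}

\begin{Lem}\label{L-App}
Let $\rho$ be a probability measure on $\Om$ satisfying {\rm(H2)}.

\noindent a) If $v_n\wto v$ in $H^1(\Om)$ and $\sup_n\|v_n\|_{L^\infty}<\infty$, then $\int v_n\,d\rho\to\int v\,d\rho$.

\noindent b) Each $v\in H^1\cap L^\infty(\Om)$ is the limit, in $H^1(\Om)$ and $\rho$-a.e., of a uniformly bounded sequence in $C^\infty_c(\bR^3)$.

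\noindent c) At $\rho$-a.e. point, $U_\infty<\infty$ and $U_\de\to0$ as $\de\to0$.
\end{Lem}

\begin{proof}
a) Pass to a subsequence along which the integrals converge. By Mazur's lemma, convex combinations of its tails converge to $v$ strongly in $H^1(\Om)$, and thus $\rho$-a.e. after extraction. Dominated convergence identifies the limit.

b) The restrictions of functions in $C^\infty_c(\bR^3)$ are dense in $H^1(\Om)$, since $\Om$ has the segment property \cite[Theorem 3.22]{AF}. Compose an approximating sequence with a smooth bounded Lipschitz function equal to the identity on $[-\|v\|_{L^\infty},\|v\|_{L^\infty}]$, and extract a subsequence converging q.e.

c) The first assertion follows from (H2), and the second by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.A. Adams, J.J.F. Fournier: \textit{Sobolev Spaces}, 2nd ed. Academic Press, 2003.

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss: Structure of null sets in the plane and applications. In: European Congress of Mathematics, Eur. Math. Soc., 2005, 3--22.

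\bibitem{BJ} J.R. Baxter, N.C. Jain: Asymptotic capacities for finely divided bodies and stopped diffusions. Illinois J. Math. \textbf{31} (1987), 469--495.

\bibitem{Bel} M. Bellieud: Homogenization of evolution problems for a composite medium with very small and heavy inclusions. ESAIM Control Optim. Calc. Var. \textbf{11} (2005), 266--284.

\bibitem{BGP} F. Bentalha, I. Gruais, D. Poli\v{s}evski: Homogenization of a diffusion process in a rarefied binary structure. arXiv:math/0506588.

\bibitem{BDMM} G. Buttazzo, G. Dal Maso, U. Mosco: A derivation theorem for capacities with respect to a Radon measure. J. Funct. Anal. \textbf{71} (1987), 263--278.

\bibitem{CM} D. Cioranescu, F. Murat: Un terme \'etrange venu d'ailleurs. In: Coll\`ege de France Seminar, vol. II, Res. Notes in Math. 60, Pitman, 1982, 98--138.

\bibitem{DMG} G. Dal Maso, A. Garroni: New results on the asymptotic behavior of Dirichlet problems in perforated domains. Math. Models Methods Appl. Sci. \textbf{4} (1994), 373--407.

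\bibitem{DMM} G. Dal Maso, U. Mosco: Wiener's criterion and $\Gamma$-convergence. Appl. Math. Optim. \textbf{15} (1987), 15--63.

\bibitem{DGR} L. Desvillettes, F. Golse, V. Ricci: Derivation of a homogenized two-temperature model from the heat equation. ESAIM Math. Model. Numer. Anal. \textbf{48} (2014), 1583--1613. Numbering as in arXiv:1305.6920.

\bibitem{DGSZ} J.I. D\'iaz, D. G\'omez-Castro, T.A. Shaposhnikova, M.N. Zubova: A nonlocal memory strange term arising in the critical scale homogenisation of a diffusion equation with a dynamic boundary condition. arXiv:1905.11709.

\bibitem{EG} L.C. Evans, R.F. Gariepy: \textit{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{GV} D. G\'erard-Varet: A simple justification of effective models for conducting or fluid media with dilute spherical inclusions. arXiv:1909.11931.

\bibitem{GHV} A. Giunti, R. H\"ofer, J.J.L. Vel\'azquez: Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes. arXiv:1803.10214.

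\bibitem{HG} R. Haggerty, S.M. Gorelick: Multiple-rate mass transfer for modeling diffusion and surface reactions in media with pore-scale heterogeneity. Water Resour. Res. \textbf{31} (1995), 2383--2400.

\bibitem{Hil} M. Hillairet: On the homogenization of the Stokes problem in a perforated domain. arXiv:1604.04379.

\bibitem{Hoe} W. Hoeffding: The strong law of large numbers for $U$-statistics. Institute of Statistics Mimeo Series 302, University of North Carolina, 1961.

\bibitem{Lan} N.S. Landkof: \textit{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{MK} V.A. Marchenko, E.Ya. Khruslov: \textit{Homogenization of Partial Differential Equations}. Birkh\"auser, 2006.

\bibitem{PV} G.C. Papanicolaou, S.R.S. Varadhan: Diffusion in regions with many small holes. In: Stochastic Differential Systems, Lecture Notes in Control and Inform. Sci. 25, Springer, 1980, 190--206.

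\bibitem{Tar} L. Tartar: Memory effects and homogenization. Arch. Rational Mech. Anal. \textbf{111} (1990), 121--133.

\bibitem{Zhi} V.V. Zhikov: On an extension of the method of two-scale convergence and its applications. Sb. Math. \textbf{191} (2000), 973--1014.

\end{thebibliography}

\end{document}
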